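\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rateproblem}{The blow-up rate problem}
\newtheorem*{gapproblem}{The mean curvature gap problem}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\cL}{\mathcal L}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}_\Sigma}

\title[A Universal Mean Curvature Gap]{A Universal Mean Curvature Gap for Self-Shrinkers and Singularities in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

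\begin{abstract}
We prove that a properly embedded surface in $\R^3$ satisfying the self-shrinker equation $H=\inner XN$ and $|H|\leq1/2$ is a plane. No bound on the entropy, the genus or the second fundamental form is assumed. Since the round cylinder has $|H|=1$, the constant is optimal up to a factor of two. As a consequence, every mean curvature flow of closed embedded surfaces in $\R^3$ satisfies $\liminf_{t\to T}(T-t)\max H^2>1/8$ at its first singular time $T$. This replaces the flow-dependent constants in the blow-up theorems of Le--\v{S}e\v{s}um~\cite{LeSesum2011} and Li--Wang~\cite{LiWang2022} for such flows by an explicit universal one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\subset\R^3$ be a smooth surface with position vector $X$, unit normal $N$ and area measure $d\mu$. A surface called properly embedded in $\R^3$ is understood to be connected and without boundary. We write $A=dN$ for the shape operator, $X^T$ for the tangential part of $X$, and
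\[
  H=\operatorname{tr}A,\qquad S=|A|^2,\qquad s=|X|^2,\qquad \rho=e^{-s/2}.
\]
The intrinsic gradient and Laplacian are $\nabla$ and $\Delta=\dv\nabla$. The operator
\[
  \cL f=\Delta f-\inner{X}{\nabla f}
\]
is symmetric with respect to $\rho\,d\mu$. We say that $\Sigma$ is a self-shrinker when
\begin{equation}\label{eq:shrinker}
  H=\inner XN .
\end{equation}
The basic examples are the planes through the origin, the cylinder $\Sphere^1(1)\times\R$ and the sphere $\Sphere^2(\sqrt2)$. On these $|H|$ equals $0$, $1$ and $\sqrt2$, respectively.

Let $\{M_t\}_{0\leq t<T}$ be a mean curvature flow of closed hypersurfaces with first singular time $T$. Huisken~\cite{Huisken1990} showed that
\begin{equation}\label{eq:huisken}
  \max_{M_t}|A|^2\geq\frac1{2(T-t)},
\end{equation}
and the constant here is the same for every flow. The proof applies the maximum principle to $|A|^2$. It gives no information about the speed $H$, because the reaction term $|A|^2H$ in the evolution of $H$ is not controlled by $H$.

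Cooper~\cite{Cooper2011} proved that $|H||A|$ is unbounded as $t\to T$. Le--\v{S}e\v{s}um~\cite{LeSesum2011} raised the question whether an estimate like \eqref{eq:huisken} holds for $H$. They obtained
\begin{equation}\label{eq:qualitative}
  \limsup_{t\to T}\,(T-t)\max_{M_t}H^2>0
\end{equation}
for Type~I flows, and for embedded surfaces in $\R^3$ with Gaussian densities less than two. For arbitrary closed embedded surfaces in $\R^3$, Li--Wang proved that $H$ is unbounded~\cite{LiWang2019}, and later that \eqref{eq:qualitative} holds~\cite{LiWang2022}. These results are proved by contradiction, and the resulting lower bound depends on the flow. The uniform version of the question is the following.

\begin{rateproblem}
Is there a universal constant $c>0$ such that every mean curvature flow of closed embedded surfaces in $\R^3$ satisfies $\max_{M_t}H^2\geq c/(T-t)$ for all $t$ close to its first singular time $T$?
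\end{rateproblem}

By the work of Ilmanen~\cite{Ilmanen1995} and Bamler--Kleiner~\cite{BamlerKleiner2023}, the singularities of such a flow are modelled on smooth embedded self-shrinkers of multiplicity one. This leads to an elliptic question.

\begin{gapproblem}
Is there a universal constant $h>0$ such that every properly embedded self-shrinker in $\R^3$ with $|H|\leq h$ is a plane?
\end{gapproblem}

The classical gap theorems involve the full second fundamental form. Le--\v{S}e\v{s}um~\cite{LeSesum2011} proved flatness when $S<1$, Cao--Li~\cite{CaoLi2013} classified the case $S\leq1$, and Z.~Wang~\cite{WangZ2021} proved flatness when $|H||A|$ is smaller than a dimensional constant. If the genus and the entropy are bounded in advance, a gap for $H$ follows from the compactness theorem of Colding--Minicozzi~\cite{ColdingMinicozzi2012Compactness}, but its size depends on those bounds. The difficulty in general is that \eqref{eq:shrinker} gives $|H|\leq|X|$. Hence the hypothesis $|H|\leq h$ is vacuous in the ball of radius $h$, where the surface might have arbitrarily large area, genus and curvature.

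We answer both questions affirmatively. Our main result says that, below the mean curvature of the cylinder, a nonflat self-shrinker must be tangent to some sphere about the origin of radius greater than $1/2$.

\begin{theorem}\label{thm:critical}
Let $\Sigma\subset\R^3$ be a properly embedded self-shrinker with $\sup_\Sigma|H|<1$. Suppose that
\[
  X^T\neq0\quad\text{at every point with } |X|>\frac12 .
\]
Then $\Sigma$ is a plane through the origin.
\end{theorem}

Where $X^T=0$ we have $|X|=|H|$. Theorem~\ref{thm:critical} therefore contains the following gap theorem.

\begin{theorem}\label{thm:gap}
Let $\Sigma\subset\R^3$ be a properly embedded self-shrinker. If
\[
  |H|\leq\frac12\quad\text{on }\Sigma,
\]
then $\Sigma$ is a plane through the origin.
\end{theorem}

For the flow we obtain the following rate.

\begin{theorem}\label{thm:rate}
Let $\{M_t\}_{0\leq t<T}$ be a smooth mean curvature flow of closed embedded surfaces in $\R^3$ with first singular time $T$. Then
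\[
  \liminf_{t\to T}\,(T-t)\max_{M_t}H^2>\frac18 .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:rate} improves \eqref{eq:qualitative} in that the constant does not depend on the flow and the estimate holds at all times near $T$. We do not determine the best constants. The cylinder shows that $1/2$ in Theorem~\ref{thm:gap} cannot be replaced by $1$, and along the shrinking cylinder $(T-t)H^2\equiv1/2$.
\end{remark}

In particular, control of the speed along a single sequence of times suffices to continue the flow.

\begin{corollary}\label{cor:extension}
Let $\{M_t\}_{0\leq t<T}$, $T<\infty$, be a smooth mean curvature flow of closed embedded surfaces in $\R^3$. If $8(T-t_j)\max_{M_{t_j}}H^2\leq1$ for some sequence $t_j\to T$, then the flow extends smoothly past $T$.
\end{corollary}

The main step is a pointwise decay estimate for $H$, Lemma~\ref{lem:decay}. It uses a feature of dimension two. If $H$ is touched from above by a function of $|X|$ at a point where $X^T\neq0$, then both principal curvatures at that point are determined by the touching function. The potential in the equation $\cL H=(1-S)H$ is thus known exactly where the maximum principle needs it. Comparisons with rotational models in the same spirit were used for overdetermined problems by Agostiniani--Borghini--Mazzieri~\cite{ABM2021} and Espinar--Mar\'in~\cite{EspinarMarin2023}. Here the models are the rotational ends of Kleene--M\o ller~\cite{KleeneMoller2014}, which we replace by explicit barriers.

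The decay estimate bounds the curvature of the link of the asymptotic cone. A stability argument shows that the link is a single curve. Embeddedness then bounds its length, and the length bounds the entropy by a number smaller than the entropy of any nonflat self-shrinker.

Section~\ref{sec:preliminaries} states the results we quote and proves a length estimate for spherical curves. Section~\ref{sec:proof} contains the three steps just described and the proofs of the theorems. Section~\ref{sec:concluding} discusses the hypotheses and the constants.

\section{Preliminaries}\label{sec:preliminaries}

All quoted results are stated in the normalization \eqref{eq:shrinker}. We begin with the structure of ends.

\begin{theorem}[L.~Wang~\cite{WangL2016}]\label{thm:ends}
Let $E$ be an end of a properly embedded self-shrinker of finite topology in $\R^3$. Then one of the following holds as $\tau\to\infty$:
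\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=2em]
\item $\tau^{-1}E$ converges in $C^\infty_{\mathrm{loc}}(\R^3\setminus\{0\})$, with multiplicity one, to the cone over a smooth simple closed curve in $\Sphere^2$, called the link of $E$;
\item for some unit vector $e$, the translates $E-\tau e$ converge locally smoothly to the cylinder of radius $1$ about $\R e$.
\end{enumerate}
\end{theorem}

A properly embedded self-shrinker has Euclidean area growth by Ding--Xin~\cite{DingXin2013}. By Colding--Minicozzi~\cite{ColdingMinicozzi2012Generic}, its entropy is
\[
  \lambda(\Sigma)=\frac1{2\pi}\int_\Sigma\rho\,d\mu<\infty .
\]
The plane, the sphere and the cylinder have entropies $1<4/e<\sqrt{2\pi/e}$.

\begin{theorem}[Bernstein--Wang~{\cite[Corollary~1.2]{BernsteinWang2017}}]\label{thm:entropy}
The only properly embedded self-shrinkers in $\R^3$ with entropy at most $\sqrt{2\pi/e}$ are the planes through the origin, the round sphere and the round cylinders. In particular, $\lambda(\Sigma)<4/e$ implies that $\Sigma$ is a plane.
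\end{theorem}

The next result is needed only for Theorem~\ref{thm:rate} and Corollary~\ref{cor:extension}.

\begin{theorem}[Ilmanen~\cite{Ilmanen1995}; Bamler--Kleiner~\cite{BamlerKleiner2023}]\label{thm:tangent}
Let $\{M_t\}_{0\leq t<T}$ be a smooth mean curvature flow of closed embedded surfaces in $\R^3$, and let $(x_0,T)$ be a singular point. For every sequence $t_j\to T$, a subsequence of
\[
  \frac{M_{t_j}-x_0}{\sqrt{2(T-t_j)}}
\]
converges locally smoothly, with multiplicity one, to a properly embedded self-shrinker which is not a plane.
\end{theorem}

Smoothness of the limit is due to Ilmanen, and multiplicity one is due to Bamler--Kleiner. Smooth convergence and nonflatness then follow from the local regularity theorem; see White~\cite{White2005}. When $(T-t)\max H^2$ is bounded, Theorem~\ref{thm:tangent} was proved earlier by Li--Wang~\cite{LiWang2022}. Their result suffices for Theorem~\ref{thm:rate} with $\limsup$ in place of $\liminf$.

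\begin{lemma}\label{lem:identities}
On any surface satisfying \eqref{eq:shrinker} we have $|X^T|^2=s-H^2$ and
\begin{equation}\label{eq:H}
  \nabla H=AX^T,\qquad \cL H=(1-S)H .
\end{equation}
For every smooth function $f$ of one variable,
\begin{align}
  \cL f(s)&=4(s-H^2)f''+2(2-s)f', \label{eq:radial}\\
  \dv\bigl(f(s)X^T\bigr)&=2(sf)'-(f+2f')H^2 . \label{eq:div}
\end{align}
\end{lemma}

\begin{proof}
We have $X=X^T+HN$. Differentiating this and \eqref{eq:shrinker} gives $\nabla X^T=I-HA$ and $\nabla H=AX^T$. By the Codazzi equation,
\[
  \Delta H=\inner{\nabla H}{X^T}+\operatorname{tr}\bigl(A(I-HA)\bigr),
\]
which proves \eqref{eq:H}. Next, $\nabla s=2X^T$ and $\dv X^T=2-H^2$, so $\cL s=2(2-s)$. The chain rule gives \eqref{eq:radial} and \eqref{eq:div}.
\end{proof}

We also use the Pestov--Ionin theorem, in its form for osculating circles.

\begin{theorem}[Pestov--Ionin~\cite{PestovIonin1959}; see Petrunin--Zamora Barrera~\cite{PetruninZamora2022}]\label{thm:PI}
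Every smooth regular simple closed plane curve has a point whose osculating circle lies in the closed region bounded by the curve.
\end{theorem}

The following consequence is what turns a curvature bound on the link into a bound on its length.

\begin{lemma}\label{lem:curve}
Let $\gamma$ be a smooth simple closed curve in the unit sphere $\Sphere^2$, with length $\ell$ and geodesic curvature $k$. If $|k|<1/\sqrt3$, then
\[
  \ell<\frac{4\pi}{\sqrt3}.
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be a component of $\Sphere^2\setminus\gamma$ and let $\nu$ be the unit conormal pointing into $\Omega$. We parametrize $\gamma$ by arclength $l$, so that
\[
  \gamma''=-\gamma+k\nu,\qquad \nu'=-k\gamma' .
\]
Stereographic projection from a point outside $\overline\Omega$ preserves osculating circles. By Theorem~\ref{thm:PI}, some osculating circle of $\gamma$ bounds a disc in $\overline\Omega$. Its radius exceeds $\pi/3$, because $|k|<\cot(\pi/3)$. Hence we can choose a point $z\in\Omega$ near its center such that $-z\notin\gamma$ and $\operatorname{dist}(z,\gamma)>\pi/3$. Put
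\[
  y=\inner\gamma z\in\left(-1,\tfrac12\right),\qquad w=\inner\nu z .
\]
For $|\alpha|\leq\pi/3$ consider the parallel curves $\gamma_\alpha=\cos\alpha\,\gamma-\sin\alpha\,\nu$. They are immersed, since
\begin{equation}\label{eq:parallel}
  \gamma_\alpha'=(\cos\alpha+k\sin\alpha)\gamma',
  \qquad \cos\alpha+k\sin\alpha>0 .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
  \min\bigl\{\inner{\gamma_{\pi/3}}z,\inner{\gamma_{-\pi/3}}z\bigr\}
  =\frac12y-\frac{\sqrt3}2|w|<-\frac12 .
\end{equation}
At a critical point of $y$ we have $z=y\gamma+w\nu$. There $y=\cos\phi$ and $|w|=\sin\phi$ for some $\phi\in(\pi/3,\pi)$, and the minimum in \eqref{eq:claim} equals $\cos(\phi+\pi/3)<-1/2$. On each component of $\{y'\neq0\}$, the two functions $\inner{\gamma_{\pm\pi/3}}z$ are monotone in the same direction by \eqref{eq:parallel}. So their minimum is monotone there, and it is bounded by its values at the endpoints, which are critical points of $y$. This proves \eqref{eq:claim}.

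It follows that $\sqrt3|w|>1+y>0$. At a point of $\gamma$ nearest to $z$ we have $w>0$, since $z\in\Omega$. Thus $w>0$ everywhere. By \eqref{eq:claim}, the curve $\gamma_{\pi/3}$ lies in the open hemisphere centered at $-z$. Moreover $\inner{\gamma_\alpha}z<1/2$ for $0\leq\alpha\leq\pi/3$, so $\gamma_{\pi/3}$ is regularly homotopic to the simple curve $\gamma$ in the disc $\Sphere^2\setminus\{z\}$. Its rotation index is therefore $\pm1$ in this disc, and hence also in any global chart of the hemisphere.

The vector $n=\frac{\sqrt3}2\gamma+\frac12\nu$ is a unit conormal of $\gamma_{\pi/3}$, whose unit tangent is $\gamma'$. So the geodesic curvature of $\gamma_{\pi/3}$ times its length element is
\[
  \inner{\gamma''}n\,dl=-\frac12\bigl(\sqrt3-k\bigr)\,dl,
\]
which never vanishes. Central projection of the hemisphere thus maps $\gamma_{\pi/3}$ to a closed plane curve with nowhere zero curvature and rotation index $\pm1$. Such a curve is simple and convex. Consequently $\gamma_{\pi/3}$ bounds a convex spherical disc, and the Gauss--Bonnet formula gives
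\[
  \frac12\int_\gamma\bigl(\sqrt3-k\bigr)\,dl<2\pi .
\]
The other component of $\Sphere^2\setminus\gamma$ gives the same inequality with $-k$ in place of $k$. Adding the two, we obtain $\sqrt3\,\ell<4\pi$.
\end{proof}

\section{Proof of the gap theorems}\label{sec:proof}

We first prove the decay estimate for $H$, then bound the number of ends, and then estimate the entropy. Define
\[
  p(s)=1+s-\frac1{3(1+s)},\qquad s\geq0 .
\]
This function is positive, increasing and concave.

\begin{lemma}\label{lem:decay}
Let $\Sigma$ be a properly immersed self-shrinker in $\R^3$ such that $|H|<1$ on $\Sigma$ and $H\to0$ as $|X|\to\infty$. Let $0<a<1$, and suppose that $X^T\neq0$ wherever $|X|>a$. Then
\begin{equation}\label{eq:decay}
  \frac{H^2}{1-H^2}\leq\frac{\kappa^2}{p(s)}\quad\text{on }\Sigma,
  \qquad\text{where }\ \kappa^2=\frac{a^2p(a^2)}{1-a^2}.
\end{equation}
\end{lemma}

\begin{proof}
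The function $H^2/(1-H^2)-\kappa^2/p(s)$ tends to zero at infinity. It is nonpositive on $\{s\leq a^2\}$, because $H^2\leq s$ and $p$ is increasing. If \eqref{eq:decay} fails, this function attains a maximum $m>0$ at a point $q$ with $|X|>a$. Then $X^T(q)\neq0$ and $H(q)\neq0$. Choose the normal near $q$ so that $H>0$. Define functions of $s$ by
\[
  \Phi=m+\frac{\kappa^2}p,\qquad v=1+\frac1\Phi,\qquad b=v^{-1/2}.
\]
Since $b^2/(1-b^2)=\Phi$, we have $H\leq b(s)$ near $q$, with equality at $q$. From now on all quantities are evaluated at $q$.

The first derivative test and \eqref{eq:H} give $AX^T=2b'X^T$. As $X^T\neq0$ and $\Sigma$ is two-dimensional, the principal curvatures are $2b'$ and $b-2b'$. Hence
\[
  S=b^2-4bb'+8(b')^2 .
\]
The second derivative test gives $\cL H\leq\cL b(s)$. By \eqref{eq:H} and \eqref{eq:radial}, this reads
\begin{equation}\label{eq:touch}
  b\bigl(1-b^2+4bb'-8(b')^2\bigr)\leq4(s-b^2)b''+2(2-s)b' .
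\end{equation}
We show that \eqref{eq:touch} is impossible.

Put $u=b^2=H^2$, so that $0<u<1$ and $u\leq s$. Substitute
\[
  b'=-\tfrac12v'b^3,\qquad b''=-\tfrac12v''b^3+\tfrac34(v')^2b^5
\]
in \eqref{eq:touch} and divide by $b^3$. The result is
\begin{equation}\label{eq:v}
  v-1\leq-2(s-u)v''+u(3s-u)(v')^2+(s+2u-2)v' .
\end{equation}
Let $\theta=\kappa^2/(p\Phi)\in(0,1)$. Differentiating $v-1=1/\Phi$ gives
\[
  v'=\theta(v-1)\frac{p'}p,\qquad
  v''=\theta(v-1)\left(\frac{p''}p-2(1-\theta)\frac{(p')^2}{p^2}\right).
\]
We multiply \eqref{eq:v} by $p/(v-1)$ and use $u(v-1)=1-u$ and $p''<0$. This yields
\begin{align}
  p&\leq\theta\Bigl\{-2(s-u)p''+(s+2u-2)p'\notag\\
  &\qquad\quad+\bigl[4(1-\theta)(s-u)+\theta(1-u)(3s-u)\bigr]\frac{(p')^2}p\Bigr\}\notag\\
  &\leq\theta\Bigl\{-2sp''+(s+2u-2)p'+\beta\,\frac{s(p')^2}p\Bigr\},\label{eq:p}
\end{align}
where
\[
  \beta=4(1-\theta)+3\theta(1-u)=4-\theta-3\theta u>0 .
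\]

Write $\sigma=1+s$ and $\varepsilon=1/(3\sigma^2)\leq1/3$. Then $p=\sigma(1-\varepsilon)$, $p'=1+\varepsilon$ and $p''=-2/(3\sigma^3)$. We have
\[
  s\leq\frac{\sigma^2}4,\qquad s+2u-2\leq\sigma,\qquad
  \frac{(1+\varepsilon)^2}{1-\varepsilon}\leq1+5\varepsilon .
\]
The three terms in \eqref{eq:p} are therefore estimated by
\begin{gather*}
  -2sp''\leq\frac1{3\sigma},\qquad
  (s+2u-2)p'\leq\sigma+2u-3+\frac1{3\sigma},\\
  \frac{s(p')^2}p\leq\frac s\sigma+\frac{5s}{3\sigma^3}\leq1-\frac7{12\sigma}.
\end{gather*}
Thus \eqref{eq:p} implies
\[
  \sigma-\frac1{3\sigma}\leq
  \theta\left\{\sigma+1-\theta+u(2-3\theta)-\frac{20-7\theta-21\theta u}{12\sigma}\right\},
\]
or equivalently
\begin{equation}\label{eq:final}
  \sigma\bigl[(1-\theta)(\sigma-\theta)-u\theta(2-3\theta)\bigr]
  +\frac{20\theta-7\theta^2-21\theta^2u-4}{12}\leq0 .
\end{equation}
Since $\sigma\geq1+u$, the expression in square brackets is at least
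\[
  (1-\theta)^2+u(1-3\theta+3\theta^2)\geq(1-\theta)^2+\frac34u\theta^2 .
\]
Its product with $\sigma$ is then at least $(1-\theta)^2+\frac34u(1+u)\theta^2$. So the left-hand side of \eqref{eq:final} is at least
\[
  \frac{8-4\theta+5\theta^2}{12}+\theta^2\left(\frac34u^2-u\right)
  \geq\frac35-\frac13>0 .
\]
This contradiction proves \eqref{eq:decay}.
\end{proof}

In the next lemma we use two ends as barriers for a stable surface. This is a classical device for minimal surfaces. For self-shrinkers, stable surfaces constructed in the complement appear in Brendle~\cite{Brendle2016}, Bernstein--Wang~\cite{BernsteinWang2017} and Colding--Minicozzi~\cite{ColdingMinicozzi2023}. What we need in addition is a test function supported outside an explicit ball.

\begin{lemma}\label{lem:one-end}
Let $\Sigma\subset\R^3$ be a properly embedded self-shrinker. Suppose that $X^T\neq0$ wherever $|X|>a$, for some $0<a<1/\sqrt3$. Then $\Sigma$ has finite topology and exactly one end.
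\end{lemma}

\begin{proof}
If $\Sigma$ were compact, then at a maximum point of $s$ we would have $X^T=0$ and $2(2-s)=\cL s\leq0$, contrary to the hypothesis. So $\Sigma$ is noncompact.

Let $U=\{x\in\R^3:|x|>a\}$. The surface $\Sigma$ is proper and transverse to all spheres about the origin in $U$. By isotopy extension there is a diffeomorphism $U\to\Sphere^2\times(a,\infty)$, with second component $|x|$, which maps $\Sigma\cap U$ to the product of a finite union of disjoint circles with $(a,\infty)$. In particular $\Sigma$ has finite topology, and its ends are the components of $\Sigma\cap U$.

Suppose that there are two ends $E_1$ and $E_2$. The corresponding circles bound disjoint closed discs in $\Sphere^2$. Hence there are open sets $P_1,P_2\subset U$, with disjoint closures in $U$, such that $U\cap\partial P_i=E_i$ and each $P_i$ meets every sphere $\{|x|=r\}$, $r>a$. We minimize the weighted perimeter
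\[
  \int_U e^{-|x|^2/2}\,|D\chi_G|
\]
among all sets $G$ with $P_1\subset G\subset U\setminus P_2$. The competitor $P_1$ has finite weighted perimeter because $\lambda(\Sigma)<\infty$. A minimizer $G$ exists by compactness in $BV_{\mathrm{loc}}(U)$ and lower semicontinuity.

Locally this is the perimeter problem with at most one smooth obstacle, for the metric $e^{-|x|^2/2}|dx|^2$. In dimension three its solutions have $C^{1,1}$ boundary, which is smooth and minimal away from the obstacle; see \cite[Theorem~1.3]{HuiskenIlmanen2001}. Thus $\Gamma=U\cap\partial G$ is a $C^{1,1}$ surface, closed in $U$, which satisfies \eqref{eq:shrinker} away from $E_1\cup E_2$. It also satisfies \eqref{eq:shrinker} almost everywhere on the contact set, where its second derivatives agree almost everywhere with those of the obstacle. By elliptic regularity $\Gamma$ is a smooth solution of \eqref{eq:shrinker}. By the strong maximum principle, each component of $\Gamma$ is either one of $E_1,E_2$ or disjoint from both. In either case compactly supported variations to at least one side are admissible. The second variation formula then gives
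\begin{equation}\label{eq:stable}
  \int_\Gamma\varphi^2\rho\,d\mu\leq\int_\Gamma(1+S)\varphi^2\rho\,d\mu
  \leq\int_\Gamma|\nabla\varphi|^2\rho\,d\mu
\end{equation}
for every compactly supported Lipschitz function $\varphi\geq0$ on $\Gamma$. Note also that $\int_\Gamma\rho\,d\mu<\infty$. Finally, $\Gamma$ meets every sphere $\{|x|=r\}$ with $r>a$, since that sphere meets both $P_1$ and $P_2$.

On $\Gamma$ let $\xi=(3s)^{1/3}$ and $\psi=\xi-1$. As a function of $s$, $\psi$ is concave. Therefore \eqref{eq:radial} gives
\begin{equation}\label{eq:sub}
  \cL\psi+\psi\geq4s\psi''+2(2-s)\psi'+\psi
  =\frac{(\xi-2)^2(\xi+1)}{3\xi^2}.
\end{equation}
The positive part $\psi_+$ is supported in $\{|x|\geq1/\sqrt3\}$, a closed subset of $\R^3$ contained in $U$. For large $R$, let $\eta\geq0$ be a cutoff function which equals $1$ for $|x|\leq R$, vanishes for $|x|\geq2R$, and satisfies $|\nabla\eta|\leq2/R$. Integration by parts shows that
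\[
  \int_\Gamma|\nabla(\eta\psi_+)|^2\rho\,d\mu
  =\int_\Gamma\bigl(\psi_+^2|\nabla\eta|^2-\eta^2\psi_+\cL\psi\bigr)\rho\,d\mu .
\]
Taking $\varphi=\eta\psi_+$ in \eqref{eq:stable}, we get
\[
  \int_\Gamma\eta^2\psi_+(\cL\psi+\psi)\rho\,d\mu
  \leq\int_\Gamma\psi_+^2|\nabla\eta|^2\rho\,d\mu
  \leq CR^{-2/3}\int_\Gamma\rho\,d\mu .
\]
The right-hand side tends to zero as $R\to\infty$. By \eqref{eq:sub}, however, $\psi_+(\cL\psi+\psi)$ is nonnegative, and it is positive on the nonempty open set $\Gamma\cap\{\xi>2\}$. This is a contradiction, so $\Sigma$ has exactly one end.
\end{proof}

The last lemma bounds the whole weighted area, including the part near the origin, by the length of the link.

\begin{lemma}\label{lem:area}
Let $\Sigma\subset\R^3$ be a properly embedded self-shrinker of finite topology with one end. Suppose that the end is conical, with link of length $\ell$, and that
\[
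  H^2\leq\frac1{3(1+s)}\quad\text{on }\Sigma .
\]
Then
\[
  \int_\Sigma\rho\,d\mu\leq\frac{13}{11}\,\ell .
\]
\end{lemma}

\begin{proof}
Let $f$ be smooth on $[0,\infty)$ with $sf(s)\to1$ as $s\to\infty$. For large $R$, the flux of $f(s)X^T$ through $\Sigma\cap\{|X|=R\}$ is
\[
  f(R^2)\int_{\Sigma\cap\{|X|=R\}}|X^T| .
\]
It tends to $\ell$ by the smooth convergence to the cone. Hence \eqref{eq:div} gives
\begin{equation}\label{eq:flux}
  \lim_{R\to\infty}\int_{\Sigma\cap\{|X|<R\}}\bigl(2(sf)'-(f+2f')H^2\bigr)\,d\mu=\ell .
\end{equation}

First take $f=1/(s+2)$. The integrand is then $(4-sH^2)/(s+2)^2$. Since $sH^2\leq1/3$, we obtain
\begin{equation}\label{eq:first}
  \int_\Sigma\frac{d\mu}{(s+2)^2}\leq\frac3{11}\,\ell .
\end{equation}

Next take $f=(1-e^{-s/2})/s$. Then $2(sf)'=\rho$. The inequality $e^{-s/2}\leq2/(s+2)$ gives
\[
  f+2f'=\frac1s-\frac{2(1-e^{-s/2})}{s^2}\leq\frac1{s+2}.
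\]
The hypothesis implies $H^2\leq2/(3(s+2))$. By \eqref{eq:flux} and \eqref{eq:first},
\[
  \int_\Sigma\rho\,d\mu\leq\ell+\frac23\int_\Sigma\frac{d\mu}{(s+2)^2}\leq\frac{13}{11}\,\ell .
  \qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:critical}}]
Since $1/2<1/\sqrt3$, Lemma~\ref{lem:one-end} shows that $\Sigma$ has finite topology and one end. Alternative (b) of Theorem~\ref{thm:ends} would give $\sup_\Sigma|H|\geq1$. So the end is conical, and in particular $H\to0$ at infinity. Let $\gamma$ be its link, with length $\ell$ and geodesic curvature $k$.

We apply Lemma~\ref{lem:decay} with $a=1/2$. Here $p(1/4)=59/60$, so
\[
  \kappa^2=\frac{59}{180}<\frac13 .
\]
By \eqref{eq:decay},
\begin{equation}\label{eq:Hbound}
  H^2\leq\frac{\kappa^2}{p(s)+\kappa^2}\leq\frac1{3p(s)+1}\leq\frac1{3(1+s)}.
\end{equation}
Along $\gamma$, the mean curvature of the cone is $\pm k$. By smooth convergence it is the limit of $|X|H$ at the corresponding points of the end. The first inequality in \eqref{eq:Hbound} therefore gives $k^2\leq\kappa^2<1/3$. Lemma~\ref{lem:curve} yields $\ell<4\pi/\sqrt3$. By \eqref{eq:Hbound} and Lemma~\ref{lem:area},
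\[
  \lambda(\Sigma)\leq\frac{13}{11}\cdot\frac\ell{2\pi}
  <\frac{26}{11\sqrt3}<\frac75<\frac4e .
\]
Theorem~\ref{thm:entropy} now shows that $\Sigma$ is a plane through the origin.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:gap}}]
If $|H|\leq1/2$, then $|X^T|^2=|X|^2-H^2>0$ wherever $|X|>1/2$. Thus Theorem~\ref{thm:critical} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:rate}}]
Let $\Lambda\in[0,\infty]$ be the lower limit in the statement, and choose $t_j\to T$ along which it is attained. Let $(x_0,T)$ be a singular point. By Theorem~\ref{thm:tangent}, after passing to a subsequence the surfaces $(M_{t_j}-x_0)/\sqrt{2(T-t_j)}$ converge locally smoothly to a nonflat properly embedded self-shrinker $\Sigma$. The squared mean curvature of the $j$th rescaled surface is at most $2(T-t_j)\max_{M_{t_j}}H^2$. Hence $H^2\leq2\Lambda$ on $\Sigma$. By Theorem~\ref{thm:gap}, $H^2>1/4$ at some point of $\Sigma$. Therefore $\Lambda>1/8$.
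\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:extension}}]
The hypothesis says that the lower limit in Theorem~\ref{thm:rate} is at most $1/8$. So $T$ is not a singular time.
\end{proof}

\section{Concluding remarks and related problems}\label{sec:concluding}

Lemma~\ref{lem:decay} holds for immersed surfaces, but the other steps need embeddedness. It provides the disjoint barriers in Lemma~\ref{lem:one-end} and is a hypothesis of Theorems~\ref{thm:ends} and~\ref{thm:entropy}. It is also essential in Lemma~\ref{lem:curve}, as a multiply covered great circle shows. The dimension enters Lemma~\ref{lem:decay} when $S$ is recovered from $H$ and one principal curvature. In high dimensions the behavior of $H$ is different: Stolarski~\cite{Stolarski2023} exhibited noncompact flows in $\R^n$, $n\geq8$, which become singular with bounded mean curvature.

Let $h_*$ be the infimum of $\sup_\Sigma|H|$ over all nonflat properly embedded self-shrinkers in $\R^3$. Theorem~\ref{thm:gap} and the cylinder give
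\[
  \frac12\leq h_*\leq1 .
\]

\begin{problem}
Determine $h_*$. In particular, is there a nonflat properly embedded self-shrinker in $\R^3$ with $\sup|H|<1$?
\end{problem}

Better barriers would raise the lower bound somewhat, but the argument of Lemma~\ref{lem:one-end} cannot reach $1$. On a plane through the origin, the radial solution of $\cL\psi+\psi=0$ that grows like $|X|$ is positive outside a disc whose radius is numerically about $0.62$. The exterior of that disc is therefore stable. Going beyond this radius would require a different way to exclude several ends.

Our proof uses the bound on $H$ over the whole surface, through the asymptotic cone. It would be useful to have a local version.

\begin{problem}
Find explicit constants $h,R>0$, independent of entropy and genus, such that every properly embedded self-shrinker in $\R^3$ with $|H|\leq h$ on $\{|X|\leq R\}$ is a plane.
\end{problem}

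\end{document}
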